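# A short proof of the exponential prime orbit theorem for Anosov subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a Zariski dense Anosov subgroup of a connected semisimple real algebraic group. Chow and Sarkar counted the primitive conjugacy classes of $\Gamma$, ordered by a linear form of the Jordan projection, with a power saving error term. We give a short proof of their theorem. We write the logarithmic derivative of the zeta function as a Poincaré series, sum it along a geodesic automaton, and replace Dolgopyat operators by a direct argument with almost invariant $L^2$ functions. The constants are locally uniform in the linear form.

## 1. Introduction

The prime geodesic theorem of Huber and Margulis [Mar04] says that a closed negatively curved manifold has asymptotically $e^{\delta T}/(\delta T)$ primitive closed geodesics of length at most $T$, where $\delta$ is the entropy. Beyond the reach of the trace formula, power saving error terms have come from Dolgopyat's bounds for transfer operators [Dol98a], as in [PS98a, Nau05, Sto11].

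In higher rank, the role of convex cocompact groups is played by the Anosov subgroups of Labourie and Guichard–Wienhard [Lab06, GW12]. For these, the asymptotic formula is due to Sambarino [Sam14, Sam24] and the power saving to Chow–Sarkar [CS24]. We give a proof of the latter which

- treats all admissible linear forms in the same way;
- constructs neither Markov sections nor Dolgopyat operators.

Let $G$ be a connected semisimple real algebraic group, $\mathfrak a$ a Cartan subspace, and $\Pi$ a set of simple restricted roots. Fix a nonempty $\Theta\subset\Pi$ and put $\mathfrak a_\Theta=\bigcap_{\alpha\in\Pi-\Theta}\ker\alpha$. Let $\Gamma<G$ be a torsion-free Zariski dense $\Theta$-Anosov subgroup, $\lambda_\Theta$ the $\Theta$-Jordan projection, and $\mathcal L_\Theta$ the closed cone generated by $\lambda_\Theta(\Gamma)$. All nontrivial elements of $\Gamma$ are loxodromic. Call $\psi\in\mathfrak a_\Theta^*$ *admissible* if it is positive on $\mathcal L_\Theta-\{0\}$, and set
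$$\ell(\gamma)=\psi(\lambda_\Theta(\gamma)),\qquad \mathcal P_\psi(T)=\{[\gamma]:\gamma\in\Gamma\text{ primitive},\ \ell(\gamma)\le T\}.$$

**Theorem 1.1** ([CS24, Theorem 1.1]). *For every admissible $\psi$ there are $\delta,\eta,C>0$ such that for all $T>0$,*
$$\bigl|\#\mathcal P_\psi(T)-\operatorname{Li}(e^{\delta T})\bigr|\le Ce^{(\delta-\eta)T}.$$

Here $\operatorname{Li}(x)=\int_2^x dt/\log t$ for $x\ge2$, and $\operatorname{Li}(x)=0$ otherwise. The case $\#\Theta=1$ was first proved by Delarue–Monclair–Sanders [DMS24].

### 1.1. Spectral gap and dependence on the linear form

Let $\zeta_\psi(s)=\prod(1-e^{-s\ell(\gamma)})^{-1}$, the product being over primitive classes.

**Theorem 1.2.** *For some $\eta\in(0,1)$, the function $(s-\delta)\zeta_\psi(s)$ extends holomorphically and without zeros to $\Re s>\delta-\eta$. Hence the only zero there of the Selberg zeta function $\prod_{k\ge0}\zeta_\psi(s+k)^{-1}$ is a simple zero at $\delta$.*

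**Theorem 1.3.** *The constants $\eta$ and $C$ in Theorems 1.1 and 1.2 can be chosen locally uniformly, and hence continuously, in the admissible form $\psi$.*

The corresponding statements in [CS24, Theorems 1.9–1.11] give continuity along the strata cut out by the walls. We do not treat the exponential mixing theorems of that paper, and we give no lower bound for $\eta$ as $\psi$ degenerates.

### 1.2. On the proof of Theorem 1.1

Chow and Sarkar prove that a flow attached to $\psi$ is metric Anosov for a carefully chosen metric. They build Markov sections, extend the coding smoothly off the limit set, and run Stoyanov's version of Dolgopyat's method. Forms lying in a wall need a separate reduction. The approach of [DMS24] embeds the flow in a smooth Axiom A flow and applies [Sto11]. That embedding was generalized in [DMS25], and [GLW26] uses it to continue zeta functions and Poincaré series meromorphically.

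Our proof has three steps.

1. The function $-\zeta_\psi'/\zeta_\psi$ is exactly a weighted sum over $\Gamma$. Cannon's automaton lists $\Gamma$ without repetition, so this sum is controlled by the resolvent of one transfer operator on an ordinary Hölder space.
2. Non-integrability at every scale follows from a first order expansion of matrix coefficients and Zariski density.
3. If the resolvent bound failed, a function would be almost fixed by the adjoint of an isometry of $L^2$, hence by the isometry itself. A regularity estimate shows that this contradicts non-integrability.

Several ingredients are borrowed. The unfolding in step 1 is in the manner of Margulis and Roblin [Mar04, Rob03], and automata are used for orbit counting in [PS98b]. Lemma 5.1 is a growth gap argument in the style of [DOP00, AL02, GMM18]. The root space computation in step 2 is the counterpart of the one in [CS24, §6]. The use of $L^2$, temporal distance and the scale $1/|b|$ at frequency $b$ is due to Dolgopyat [Dol98a], and cylinders of that size are used in [Sto11]. Approximate eigenfunctions appear in [Dol98b], where they lead to superpolynomial decay. Other reworkings of Dolgopyat's method, by induction over scales, are in [DJ18, Wu26].

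We quote Sambarino's asymptotic formula, whose proof does use a Markov coding. It serves only to identify the poles on the line $\Re s=\delta$. The high frequency estimate is proved in full.

### 1.3. Organization of the paper

Section 2 collects background, and Section 3 introduces the transfer operators. Section 4 states the resolvent bound and deduces Theorems 1.1 and 1.2. Section 5 proves non-integrability, and Section 6 proves the resolvent bound. Section 7, which is not needed for Theorem 1.1, proves Theorem 1.3.

## 2. Anosov subgroups and their geodesic automata

Implied constants may depend on $G,\Gamma,\Theta,\psi$ and on fixed choices. They never depend on frequencies or paths unless this is indicated.

### 2.1. Lie theoretic preliminaries

For each $g\in G$ fix a Cartan decomposition $g=k_g\exp(\mu(g))l_g$, with $k_g,l_g$ in a maximal compact subgroup $K$. Let $\mu_\Theta$ be the orthogonal projection of $\mu$ to $\mathfrak a_\Theta$.

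For each $\alpha\in\Theta$ there is an irreducible representation $\rho_\alpha$ of $G$ on a Euclidean space with the following properties (Tits; see [GGKW17, §3]).

- $K$ acts orthogonally and $\mathfrak a$ acts symmetrically.
- The highest weight $\chi_\alpha$ is a positive multiple of the fundamental weight of $\alpha$. Its weight space is spanned by a unit vector $\mathsf v_\alpha$.
- Every other weight is $\chi_\alpha-\alpha$ minus a possibly empty sum of simple roots. For $\beta\in\Pi$, we have $\mathfrak g_{-\beta}\mathsf v_\alpha\ne0$ if and only if $\beta=\alpha$.

The $\chi_\alpha$ form a basis of $\mathfrak a_\Theta^*$, and $\chi_\alpha(\mu_\Theta(g))=\log\|\rho_\alpha(g)\|$. We write real or complex forms as $\varphi=\sum\varphi_\alpha\chi_\alpha$ and put $|\varphi|=\max|\varphi_\alpha|$. Setting $\epsilon_\alpha(g)=e^{-\alpha(\mu(g))}=\|\wedge^2\rho_\alpha(g)\|/\|\rho_\alpha(g)\|^2$, we have
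$$\rho_\alpha(g)=\|\rho_\alpha(g)\|\;k_g\bigl(\mathsf v_\alpha\mathsf v_\alpha^{\mathsf T}+R_\alpha(g)\bigr)l_g. \tag{2.1}$$
Here $R_\alpha(g)$ is symmetric, kills $\mathsf v_\alpha$, has norm $\epsilon_\alpha(g)$, and acts on $\mathfrak g_{-\alpha}\mathsf v_\alpha$ as the scalar $\epsilon_\alpha(g)$.

### 2.2. Anosov subgroups

The group $\Gamma$ is non-elementary and hyperbolic. Fix a word length $|\cdot|$, and let $(x|y)$ be the Gromov product on $\Gamma\cup\partial\Gamma$. Write $\gamma^\pm$ for the fixed points of $\gamma\neq1$, and $\partial^2\Gamma$ for the pairs of distinct boundary points. We use two standard facts; for the second see [GMM18, Lemma 2.4].

- **(H1)** Each $\gamma\ne1$ is a positive power of a unique primitive element, which generates its centralizer. Moreover $(\gamma^{\pm1}|\gamma^\pm)\ge|\gamma|/2-O(1)$.
- **(H2)** There is $R_0$ such that for all $\gamma,\gamma'$, some $f$ with $|f|\le R_0$ satisfies $|\gamma f\gamma'|\ge|\gamma|+|\gamma'|-R_0$.

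Define unit vectors and covectors, up to sign, by $\xi_\alpha(\gamma)=k_\gamma\mathsf v_\alpha$ and $\xi_\alpha^*(\gamma^{-1})=\mathsf v_\alpha^{\mathsf T}l_\gamma$.

**Theorem 2.1** ([GW12, KLP17, BPS19]). *There is $\theta\in(0,1)$ such that the following hold for all $\alpha\in\Theta$.*

1. *$\epsilon_\alpha(\gamma)\ll\theta^{|\gamma|}$ for $\gamma\in\Gamma$.*
2. *The maps $\xi_\alpha,\xi^*_\alpha$ extend to $\Gamma\cup\partial\Gamma$. Up to sign, their values at $x$ and $y$ differ by $O(\theta^{(x|y)})$.*
3. *For $x,y\in\partial\Gamma$, we have $\xi_\alpha(\gamma x)\parallel\rho_\alpha(\gamma)\xi_\alpha(x)$ and $\xi^*_\alpha(\gamma y)\parallel\xi_\alpha^*(y)\rho_\alpha(\gamma)^{-1}$. If $x\ne y$ then $\xi_\alpha^*(y)\xi_\alpha(x)\ne0$.*
4. *For $\gamma\neq1$, $\rho_\alpha(\gamma)$ is proximal with attracting line $\mathbb R\xi_\alpha(\gamma^+)$.*

We increase $\theta$ so that $\theta^{(x|y)}$ is comparable to a metric on $\partial\Gamma$, and fix it henceforth. Define the cocycle $\sigma:\Gamma\times\partial\Gamma\to\mathfrak a_\Theta$ by $\chi_\alpha(\sigma(\gamma,x))=\log\|\rho_\alpha(\gamma)\xi_\alpha(x)\|$. It is Lipschitz in $x$, and $\sigma(\gamma,\gamma^+)=\lambda_\Theta(\gamma)$.

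By compactness of $\Gamma\cup\partial\Gamma$,
$$|\xi_\alpha^*(y)\xi_\alpha(x)|\gg_R1 \tag{2.2}$$
whenever $(x|y)\le R$ and $x,y$ avoid a finite subset of $\Gamma$ depending on $R$. With (2.1) this gives
$$\mu_\Theta(\gamma\gamma')=\mu_\Theta(\gamma)+\mu_\Theta(\gamma')+O_R(1),\qquad\sigma(\gamma,x)=\mu_\Theta(\gamma)+O_R(1) \tag{2.3}$$
whenever $(\gamma^{-1}|\gamma')\le R$, respectively $(\gamma^{-1}|x)\le R$.

**Theorem 2.2** ([Sam24, §§3 and 5]; see also [Sam14] and [KOW23, Theorem 9.2]). *Let $\psi$ be admissible.*

1. *We have $\psi(\mu_\Theta(\gamma))\ge c|\gamma|-C$ for some $c,C>0$. The series $\sum_\gamma e^{-s\psi(\mu_\Theta(\gamma))}$ has abscissa of convergence $\delta=\delta_\psi\in(0,\infty)$.*
2. *The action $\gamma(x,y,t)=(\gamma x,\gamma y,t+\psi(\sigma(\gamma,x)))$ on $\partial^2\Gamma\times\mathbb R$ is properly discontinuous and cocompact.*
3. *$\#\mathcal P_\psi(T)\sim e^{\delta T}/(\delta T)$ as $T\to\infty$.*

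We fix an admissible $\psi$ and rescale it so that $\delta=1$.

### 2.3. Symbolic dynamics

By Cannon's theorem [Can84] (see [Cal13, §3.2]), there is a finite directed graph with a base vertex $*$ and edges labelled by generators, with the following properties. Every vertex can be reached from $*$. Multiplying labels gives a length preserving bijection from the finite paths starting at $*$ onto $\Gamma$. In particular every path spells a geodesic.

Let $X$ be the set of all paths, finite or infinite, including an empty path at each vertex. The same letter denotes a path and the point of $\Gamma\cup\partial\Gamma$ that it determines. The cylinder $\mathtt C[w]\subset X$ consists of the paths beginning with the finite path $w$. If $ux$ is a path, put
$$\tau_u(x)=\begin{cases}\mu_\Theta(ux)-\mu_\Theta(x),&x\text{ finite},\\ \sigma(u,x),&x\text{ infinite}.\end{cases}$$
Then $\tau_{uv}(x)=\tau_u(vx)+\tau_v(x)$. For a real form $b$, put
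$$\epsilon_b(w)=\max_{\alpha\in\Theta}|b_\alpha|\,\epsilon_\alpha(w)\ll|b|\,\theta^{|w|}.$$

**Lemma 2.3.** *Let $uwv$ be a finite path and $x,y\in\mathtt C[w]$. Then:*

1. *$\tau_u(x)=\mu_\Theta(u)+O(1)$;*
2. *$|b(\tau_u(x)-\tau_u(y))|\ll\epsilon_b(w)$;*
3. *$\epsilon_b(uwv)\ll\theta^{|u|+|v|}\epsilon_b(w)$, and $\epsilon_b(wv)\gg\epsilon_b(w)$ if $v$ is a single edge.*

*Proof.* Part (1) is (2.3). The upper bound in (3) follows from (2.3), Theorem 2.1(1) and submultiplicativity of $\|\wedge^2\rho_\alpha\|$. The lower bound holds because there are finitely many generators.

For (2), fix $\alpha$ and drop it from the notation. Let $\hat x$ be $\rho(x)/\|\rho(x)\|$ if $x$ is finite and $\xi(x)$ otherwise, so that $\chi(\tau_u(x))=\log\|\rho(u)\hat x\|$. If $x=wx'$, then $\hat x=\pm\rho(w)\hat x'/\|\rho(w)\hat x'\|$, and the denominator is $\asymp\|\rho(w)\|$ by (1). By (2.1), $\hat x$ is therefore within $O(\epsilon(w))$ of an operator with image in $\mathbb R\xi(w)$ and norm $1+O(\epsilon(w))$. Hence
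$$\|\rho(u)\hat x\|=\|\rho(u)\xi(w)\|+O(\epsilon(w)\|\rho(u)\|).$$
The same holds for $y$, and both left hand sides are $\asymp\|\rho(u)\|$ by (1). Take logarithms. ∎

## 3. Transfer operators

In this section we bound $\zeta_\psi'/\zeta_\psi$ in terms of the resolvent of a transfer operator.

### 3.1. The operators

Throughout, $\varphi=a+ib$ is a complex form with real part $a$ and imaginary part $b$. Let $Z_n(a)=\sum_{|u|=n}e^{-a(\mu_\Theta(u))}$, summed over paths. A group element labels boundedly many paths, so $\sum_nZ_n(t\psi)<\infty$ for $t>1$. Since $\|\mu_\Theta(u)\|\ll|u|$, we can fix $\eta_0\in(0,|\psi|/2)$ such that
$$e^{-a(\mu_\Theta(u))}\le\theta^{-|u|/6}e^{-\psi(\mu_\Theta(u))},\qquad Z_n(a)\ll\theta^{-n/3} \tag{3.1}$$
whenever $|a-\psi|<\eta_0$. We only consider $\varphi$ in the tube $\mathcal T=\{|a-\psi|<\eta_0\}$.

Let $\mathcal B$ be the Banach algebra of functions $f:X\to\mathbb C$ with finite norm
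$$\|f\|=\sup|f|+\sup_w\sup_{x,y\in\mathtt C[w]}\theta^{-|w|}|f(x)-f(y)|.$$
Put $f_u(x)=e^{-\varphi(\tau_u(x))}$ if $ux$ is a path, and $f_u(x)=0$ otherwise. By Lemma 2.3,
$$\|f_u\|\ll|\varphi|\,e^{-a(\mu_\Theta(u))}. \tag{3.2}$$
The *transfer operator* $L_\varphi$ on $\mathcal B$ depends holomorphically on $\varphi$. It and its iterates are given by
$$L_\varphi^nf(x)=\sum_{|u|=n}f_u(x)f(ux).$$

**Lemma 3.1.** *For $\varphi\in\mathcal T$, the operator $1-L_\varphi$ is Fredholm of index zero. The resolvent $(1-L_{s\psi})^{-1}$ is meromorphic on the strip $\{s:s\psi\in\mathcal T\}$.*

*Proof.* The operator $L_\varphi^n$ differs from the finite rank operator $f\mapsto\sum_{|u|=n}f(u)f_u$ by $O(|\varphi|\theta^nZ_n(a))$ in norm. By (3.1), the essential spectral radius of $L_\varphi$ is less than $1$. Also $\|L_\varphi^n\|\ll|\varphi|Z_n(a)$, so the Neumann series converges for $\varphi=s\psi$ with $\Re s>1$. Apply the analytic Fredholm theorem. ∎

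### 3.2. Poincaré series

For a compactly supported Lipschitz function $\omega$ on $\partial^2\Gamma$, put
$$D_\omega(\varphi)=\sum_{\gamma\ne1}\omega(\gamma^+,\gamma^-)\,e^{-\varphi(\lambda_\Theta(\gamma))}.$$

**Lemma 3.2.** *There is such an $\omega\geq0$ whose values $\omega(\gamma^+,\gamma^-)$, summed over the conjugates $\gamma$ of $\gamma_0^j$, give $\ell(\gamma_0)$ for every primitive $\gamma_0$ and $j\ge1$. Consequently $D_\omega(s\psi)=-\zeta_\psi'(s)/\zeta_\psi(s)$ for $\Re s>1$.*

*Proof.* By Theorem 2.2(2), there is a compactly supported Lipschitz function $\varrho\ge0$ on $\partial^2\Gamma\times\mathbb R$ whose $\Gamma$-translates sum to $1$. To obtain it, divide a sufficiently large bump function by the sum of its translates. Let $\omega(x,y)=\int\varrho(x,y,t)\,dt$.

The element $\gamma_0$ translates the line $\{(\gamma_0^+,\gamma_0^-)\}\times\mathbb R$ by $\ell(\gamma_0)$. By (H1), the sum in question is
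$$\sum_{g\in\Gamma/\langle\gamma_0\rangle}\int_{\mathbb R}\varrho\bigl(g(\gamma_0^+,\gamma_0^-,t)\bigr)dt=\int_0^{\ell(\gamma_0)}\sum_{g\in\Gamma}\varrho\bigl(g(\gamma_0^+,\gamma_0^-,t)\bigr)dt=\ell(\gamma_0).\qquad∎$$

**Proposition 3.3.** *The series $D_\omega$, initially defined where $\sum_nZ_n(a)<\infty$, extends holomorphically to the set of $\varphi\in\mathcal T$ with $1-L_\varphi$ invertible. There*
$$|D_\omega(\varphi)|\ll_\omega|\varphi|^2\bigl(1+\|(1-L_\varphi)^{-1}\|\bigr).$$
*Moreover, $D_\omega(s\psi)$ is meromorphic on the strip of Lemma 3.1.*

*Proof.* Write the term indexed by $\gamma$ as $H(\gamma)e^{-\varphi(\mu_\Theta(\gamma))}$, with $H(1)=0$. By (2.1), Theorem 2.1 and (H1),
$$e^{\chi_\alpha(\lambda_\Theta(\gamma)-\mu_\Theta(\gamma))}=\frac{\|\rho_\alpha(\gamma)\xi_\alpha(\gamma^+)\|}{\|\rho_\alpha(\gamma)\|}=|\xi^*_\alpha(\gamma^-)\xi_\alpha(\gamma^+)|+O(\theta^{|\gamma|/2}).$$
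The main term is Lipschitz in $(\gamma^+,\gamma^-)$ and bounded below near the support of $\omega$. So $H$ is bounded, and it agrees up to $O(|\varphi|\theta^{|\gamma|/2})$ with an $O(|\varphi|)$-Lipschitz function of $(\gamma^+,\gamma^-)$. By (H1) again,
$$|H(w)-H(w')|\ll|\varphi|\theta^k$$
whenever $w,w'$ are paths from $*$ of length at least $2k$ with the same first $k$ and last $k$ edges. In each such class of paths choose one representative, and denote the one in the class of $w$ by $w^{(k)}$. Take $w^{(0)}$ to be empty. Then
$$H(w)=\sum_{1\le k\le|w|/2}\bigl(H(w^{(k)})-H(w^{(k-1)})\bigr)+O(|\varphi|\theta^{|w|/2}).$$

If $w=uzv$ with $|u|=|v|=k$, the $k$th term is an entire function $A_{u,v}(\varphi)\ll|\varphi|\theta^k$ that does not depend on $z$. We set $A_{u,v}=0$ if there is no such $w$. Since $\mu_\Theta(uzv)=\tau_u(zv)+\tau_z(v)+\mu_\Theta(v)$, summing over $z$ produces the Neumann series:
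$$D_\omega(\varphi)=E(\varphi)+\sum_{k\ge1}\sum_{|u|=|v|=k}A_{u,v}(\varphi)\,e^{-\varphi(\mu_\Theta(v))}\,\bigl((1-L_\varphi)^{-1}f_u\bigr)(v).$$
The function $E$ collects the remainders. It is holomorphic on $\mathcal T$ and bounded by a multiple of $|\varphi|\sum_n\theta^{n/2}Z_n(a)\ll|\varphi|$. By (3.2), the $k$th term of the series is $\ll|\varphi|^2\theta^kZ_k(a)^2\|(1-L_\varphi)^{-1}\|$, which is summable by (3.1). Near a pole $s_0$ of $(1-L_{s\psi})^{-1}$, the same estimate applies after multiplying by a power of $s-s_0$. ∎

## 4. The resolvent bound and the proofs of Theorems 1.1 and 1.2

The following is the main technical result. We prove it in Section 6.

**Theorem 4.1.** *For every $b_0>0$ there are $\eta_1\in(0,\eta_0)$ and $d\ge1$ such that, whenever $|a-\psi|\le\eta_1$ and $|b|\ge b_0$, the operator $1-L_\varphi$ is invertible and*
$$\|(1-L_\varphi)^{-1}\|\ll_{b_0}|\varphi|^d.$$

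*Proof of Theorems 1.1 and 1.2.* Let $D=-\zeta_\psi'/\zeta_\psi$, and put
$$N_1(T)=\sum_{[\gamma]\in\mathcal P_\psi(T)}\ell(\gamma),\qquad N(T)=\sum_{j\ge1}N_1(T/j).$$
Then $D(s)=s\int_0^\infty N(T)e^{-sT}dT$ for $\Re s>1$. Theorem 2.2(3) gives $N_1(T)\sim e^T$, and hence
$$N(T)=N_1(T)+O(Te^{T/2})\sim e^T. \tag{4.1}$$
Therefore $(\Re s-1)\bigl(D(s)-\frac1{s-1}\bigr)\to0$ as $\Re s\downarrow1$ with $\Im s$ fixed. By Lemma 3.2 and Proposition 3.3, $D$ is meromorphic near the line $\Re s=1$. So $D(s)-\frac1{s-1}$ has no pole on that line.

Apply Theorem 4.1 for $|\Im s|\ge1$, and use discreteness of the poles for $|\Im s|\le1$. We obtain $\eta\in(0,\frac12)$ such that $D(s)-\frac1{s-1}$ is holomorphic on $\Re s\ge1-\eta$ and is $O(|s|^{d+2})$ for $|\Re s-1|\le\eta$. Integrating and exponentiating proves Theorem 1.2.

Let $\phi\ge0$ be smooth, supported in $[-1,1]$, and of integral $1$. Put $\hat\phi(z)=\int\phi(y)e^{-zy}dy$, which decays rapidly in vertical strips. For $0<t\le1$, Laplace inversion and a shift of the contour to $\Re s=1-\eta$ give
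$$\int N(T-ty)\phi(y)\,dy=\frac1{2\pi i}\int_{\Re s=1+\eta}D(s)\hat\phi(ts)e^{sT}\frac{ds}s=\hat\phi(t)e^T+O\bigl(t^{-d-2}e^{(1-\eta)T}\bigr).$$
Since $N$ is nondecreasing and $\hat\phi(t)=1+O(t)$, it follows that
$$N(T)=e^T+O\bigl(te^T+t^{-d-2}e^{(1-\eta)T}\bigr).$$
Choose $t=e^{-\eta'T}$ with $\eta'=\eta/(d+3)$. By (4.1), $N_1(T)=e^T+O(e^{(1-\eta')T})$. Partial summation now gives
$$\#\mathcal P_\psi(T)=\int_0^T\frac{dN_1(y)}y=\operatorname{Li}(e^T)+O(e^{(1-\eta')T}).\qquad∎$$

## 5. Local non-integrability condition

Let $\mathcal S$ be a strongly connected component of the automaton. Let $W\subset\Gamma$ be the set of labels of finite paths in $\mathcal S$, and $\Sigma$ the set of infinite paths in $\mathcal S$. Call $\mathcal S$ *critical* if $\sum_{g\in W}e^{-\psi(\mu_\Theta(g))}=\infty$. Throughout this section $\mathcal S$ is critical.

### 5.1. Zariski density

**Lemma 5.1.** *There is a finite set $B$ with $\Gamma=BWB$. The labels of the loops in $\mathcal S$ at any given vertex are Zariski dense in $G$.*

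*Proof.* Fix $\gamma\in\Gamma$. For $g\in W$ and $g'\in\Gamma$, use (H2) twice to choose $f,f'$ of length at most $R_0$ such that $J(g,g')=gf\gamma f'g'$ has length at least $|g|+|\gamma|+|g'|-2R_0$. Every geodesic from $1$ to $J(g,g')$ passes within a bounded distance of $g$ and of $gf\gamma$, the bound being independent of $\gamma$.

Suppose $J(g_1,g_1')=J(g_2,g_2')$ with $|g_2|\ge|g_1|+|\gamma|$. Take a path in $\mathcal S$ labelled $g_2$. By thinness of triangles, its prefixes of lengths $|g_1|$ and $|g_1|+|\gamma|$ lie within a bounded distance of $g_1$ and $g_1f_1\gamma$ respectively. Thus $\gamma\in BWB$, for a ball $B$ independent of $\gamma$.

Now assume $\gamma\notin BWB$. In any fibre of $J$, the elements $g$ lie near one geodesic and their lengths differ by less than $|\gamma|$. So the fibres have bounded size. By (2.3), $\mu_\Theta(J(g,g'))=\mu_\Theta(g)+\mu_\Theta(g')+O_\gamma(1)$. For $1<t<2$ we get
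$$\sum_{g\in W}e^{-t\psi(\mu_\Theta(g))}\sum_{g'\in\Gamma}e^{-t\psi(\mu_\Theta(g'))}\ll_\gamma\sum_{g'\in\Gamma}e^{-t\psi(\mu_\Theta(g'))}<\infty.$$
Cancelling and letting $t\downarrow1$ contradicts criticality. Hence $\Gamma=BWB$.

Every path in $\mathcal S$ becomes a loop at the given vertex after adding paths of bounded length at both ends. So finitely many two-sided translates of the set of loops cover $\Gamma$. The last claim follows because $G$ is Zariski irreducible. ∎

### 5.2. Temporal distance

A *past* is a left-infinite path $p$ in $\mathcal S$. Let $p_n$ denote its last $n$ edges, and identify $p$ with $\lim p_n^{-1}\in\partial\Gamma$. For a real form $b$ and $x,y\in\Sigma$ starting where $p$ ends, define
$$\Delta_p(x,y)=\sum_\alpha b_\alpha\log\left|\frac{\xi_\alpha^*(p)\xi_\alpha(x)}{\xi_\alpha^*(p)\xi_\alpha(y)}\right|=\lim_{n\to\infty}b\bigl(\tau_{p_n}(x)-\tau_{p_n}(y)\bigr).$$
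The second equality follows from (2.1) and (2.2). If $x,y\in\mathtt C[w]$, then the cocycle identity and Lemma 2.3, applied to $p_nx,p_ny\in\mathtt C[p_nw]$, give
$$\Delta_p(x,y)=b\bigl(\tau_{p_n}(x)-\tau_{p_n}(y)\bigr)+O(\theta^n\epsilon_b(w))\qquad(n\ge0). \tag{5.1}$$
In particular $|\Delta_p(x,y)|\ll\epsilon_b(w)$. The next proposition shows that this size is attained by differences.

**Proposition 5.2.** *There are $c>0$, $n_0\in\mathbb N$ and a finite set $\mathcal Q$ of pasts with the following property. Let $b\neq0$, let $w$ be a path in $\mathcal S$ with $|w|\ge n_0$, and let $x\in\Sigma\cap\mathtt C[w]$. Then there are $p,q\in\mathcal Q$ ending where $w$ starts, and an extension $wv$ in $\mathcal S$ with $|v|=n_0$, such that*
$$|\Delta_p(x,y)-\Delta_q(x,y)|\ge c\,\epsilon_b(w)\qquad\text{for all }y\in\Sigma\cap\mathtt C[wv].$$

*Proof.* We claim that for some $c>0$, all $b\neq0$ and all sufficiently long $w$,
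$$\sup_{p,q}\ \sup_{y_0,y_1\in\Sigma\cap\mathtt C[w]}|(\Delta_p-\Delta_q)(y_0,y_1)|>4c\,\epsilon_b(w). \tag{5.2}$$
This suffices. Indeed $\Delta_p(y_0,y_1)=\Delta_p(x,y_1)-\Delta_p(x,y_0)$, so $|(\Delta_p-\Delta_q)(x,y_i)|>2c\,\epsilon_b(w)$ for one of $i=0,1$. By (5.1) and Lemma 2.3(3), this quantity changes by $O(\theta^{n_0}\epsilon_b(w))$ if we alter $p$ and $q$ outside their last $n_0$ edges, and $y_i$ outside its first $|w|+n_0$ edges. Take $n_0$ large, and let $\mathcal Q$ contain one past ending in each path of length $n_0$ in $\mathcal S$.

Suppose the claim fails. Then there is a sequence of pairs $(b,w)$ with $|w|\to\infty$ along which the supremum is $o(\epsilon_b(w))$. Pass to a subsequence on which the endpoints of $w$ are constant, the maximum defining $\epsilon_b(w)$ is attained at a fixed root $\beta$, and
$$k_w\to k,\qquad l_w\to l,\qquad b_\alpha R_\alpha(w)/\epsilon_b(w)\to Q_\alpha.$$
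Each $Q_\alpha$ is symmetric and kills $\mathsf v_\alpha$, and $Q_\beta=\pm1$ on $\mathfrak g_{-\beta}\mathsf v_\beta$.

For a function of two variables, write $\square\Phi=\Phi(p,x)-\Phi(p,y)-\Phi(q,x)+\Phi(q,y)$. By equivariance,
$$(\Delta_p-\Delta_q)(wx,wy)=\square\sum_\alpha b_\alpha\log|\xi_\alpha^*(p)\rho_\alpha(w)\xi_\alpha(x)|.$$
By (2.1), with the index $\alpha$ suppressed,
$$\frac{\xi^*(p)\rho(w)\xi(x)}{\|\rho(w)\|}=\bigl(\xi^*(p)k_w\mathsf v\bigr)\bigl(\mathsf v^{\mathsf T}l_w\xi(x)\bigr)+\xi^*(p)k_wR(w)l_w\xi(x).$$
The two bracketed factors are bounded away from zero by (2.2), and $\square$ kills their logarithms. Expand the remaining logarithm to first order. The error is $O(|b_\alpha|\epsilon_\alpha(w)^2)=o(\epsilon_b(w))$. Dividing by $\epsilon_b(w)$ and passing to the limit, we find $\square\Phi=0$, where
$$\Phi(p,x)=\sum_\alpha\frac{\xi_\alpha^*(p)\,kQ_\alpha l\,\xi_\alpha(x)}{(\xi_\alpha^*(p)k\mathsf v_\alpha)(\mathsf v_\alpha^{\mathsf T}l\xi_\alpha(x))}.$$
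This holds for all pasts $p,q$ that can precede $w$ and all $x,y\in\Sigma$ that can follow it.

Fix one such past $p_*$ and one such path $x_*$. By compactness of $K$, there are $k_*,l_*\in K$ with $\xi_\alpha(x_*)=\pm k_*\mathsf v_\alpha$ and $\xi^*_\alpha(p_*)=\pm\mathsf v_\alpha^{\mathsf T}l_*$ for all $\alpha$. For loops $u,u'$ at the two endpoints of $w$, we have $\Phi(p_*u,u'x_*)=\Psi(l_*uk,\,lu'k_*)$, where
$$\Psi(g,g')=\sum_\alpha\frac{\mathsf v_\alpha^{\mathsf T}\rho_\alpha(g)Q_\alpha\rho_\alpha(g')\mathsf v_\alpha}{(\mathsf v_\alpha^{\mathsf T}\rho_\alpha(g)\mathsf v_\alpha)(\mathsf v_\alpha^{\mathsf T}\rho_\alpha(g')\mathsf v_\alpha)}$$
is a rational function on $G\times G$. Clearing denominators and using Lemma 5.1, we see that $\square\Psi=0$ wherever it is defined on $G^4$. Since $\Psi(1,\cdot)=\Psi(\cdot,1)=0$, it follows that $\Psi=0$.

Choose $Y\in\mathfrak g_{-\beta}$ with $Y\mathsf v_\beta\ne0$. Put $g'=\exp(tY)$ and $g=l_{g'}^{-1}\exp(\mu(g'))k_{g'}^{-1}$, so that $\rho_\alpha(g)=\rho_\alpha(g')^{\mathsf T}$ for all $\alpha$. For $\alpha\ne\beta$ the element $g'$ fixes $\mathsf v_\alpha$, so only the term $\beta$ survives:
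$$\Psi(g,g')=\pm t^2\|Y\mathsf v_\beta\|^2+O(t^3).$$
This is nonzero for small $t\neq0$, a contradiction. ∎

## 6. Almost invariant functions and the proof of Theorem 4.1

Now let $\mathcal S$ be any strongly connected component, and let $X_{\mathcal S}$ be the set of paths starting in $\mathcal S$. Let $L$ be the operator on functions on $X_{\mathcal S}$ defined like $L_\varphi$, but using only the edges of $\mathcal S$. We will prove
$$\|f\|\ll_{b_0}|\varphi|^2\|f-Lf\| \tag{6.1}$$
for $f$ of finite norm on $X_{\mathcal S}$, when $|a-\psi|$ is small and $|b|\ge b_0$.

This implies Theorem 4.1. Order the components so that edges between them go forward. Then $L_\varphi$ is block triangular. Its diagonal blocks are the operators $L$, and its other blocks have norm $O(|\varphi|)$. Induction over the components gives $\|f\|\ll|\varphi|^d\|(1-L_\varphi)f\|$, and Lemma 3.1 gives invertibility.

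If $\mathcal S$ has no edges then $L=0$, so assume that it has one.

### 6.1. Thermodynamics

Let $P$ denote $L$ for $\varphi=\psi$. Both $P$ and $L$ also act on functions on $\Sigma$. We use the Ruelle–Perron–Frobenius theorem for irreducible subshifts [Bal00, Theorem 1.5]. It gives $\Lambda>0$, a positive $\theta$-Lipschitz function $h$ on $\Sigma$, and a measure $\nu$, such that $Ph=\Lambda h$, $P^*\nu=\Lambda\nu$, and $m=h\nu$ is a shift invariant probability measure. The number $\Lambda$ is the spectral radius of $P$ on $\theta$-Lipschitz functions on $\Sigma$, and is a simple isolated eigenvalue.

By Lemma 2.3(1), paths $w$ in $\mathcal S$ satisfy
$$m(\mathtt C[w])\asymp\Lambda^{-|w|}e^{-\psi(\mu_\Theta(w))}. \tag{6.2}$$
Summing over paths of a given length shows that $\Lambda\le1$, with equality exactly when $\mathcal S$ is critical.

Write $\|\cdot\|_2$ for the norm of $L^2(m)$. With $\mathsf e$ denoting an edge of $\mathcal S$, define
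$$U_bF(\mathsf ex)=e^{ib(\tau_{\mathsf e}(x))}F(x),\qquad\tilde L_bF(x)=\frac1{\Lambda h(x)}\sum_{\mathsf e}e^{-(\psi+ib)(\tau_{\mathsf e}(x))}(hF)(\mathsf ex).$$
Then $U_b$ is an isometry of $L^2(m)$ because $m$ is invariant. Its adjoint is $\tilde L_b$ because $P^*\nu=\Lambda\nu$. In particular $\tilde L_b$ is a contraction.

### 6.2. Regularity

Put $g=f-Lf$ and $M=\sum_{j\ge1}\theta^{j/2}P^j|f|$. By (3.1) we have $\sup M\ll\sup|f|$. Since $\tilde L_0$ is a contraction, $\|M\|_2\ll\|f\|_2$.

**Lemma 6.1.** *Let $\varphi\in\mathcal T$, let $w$ start in $\mathcal S$, and let $x,y\in\mathtt C[w]$. Then*
$$|f(x)-f(y)|\ll\bigl(\theta^{|w|}+\epsilon_b(w)\bigr)\bigl(\|g\|+M(y)\bigr). \tag{6.3}$$
*Consequently $\|f\|\ll|\varphi|^2(\|g\|+\|f\|_2)$.*

*Proof.* From $f=g+Lf$ we get
$$f(x)-f(y)=g(x)-g(y)+\sum_{\mathsf e}\bigl(f_{\mathsf e}(x)-f_{\mathsf e}(y)\bigr)f(\mathsf ey)+\sum_{\mathsf e}f_{\mathsf e}(x)\bigl(f(\mathsf ex)-f(\mathsf ey)\bigr).$$
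Iterate in the last sum. After $n$ steps the remainder is $O(\theta^nZ_n(a)\|f\|)$, which tends to zero. Therefore
$$f(x)-f(y)=\sum_uf_u(x)\Bigl(g(ux)-g(uy)+\sum_{\mathsf e}\bigl(f_{\mathsf e}(ux)-f_{\mathsf e}(uy)\bigr)f(\mathsf euy)\Bigr),$$
where $u$ runs over the finite paths in $\mathcal S$ that can precede $w$. We have $|g(ux)-g(uy)|\le\theta^{|u|+|w|}\|g\|$. By Lemma 2.3,
$$|f_{\mathsf e}(ux)-f_{\mathsf e}(uy)|\ll\theta^{|u|}\bigl(\theta^{|w|}+\epsilon_b(w)\bigr).$$
Summing with (3.1) gives (6.3).

Now take $w$ empty in (6.3) and average over $y\in\Sigma\cap\mathtt C[w]$. This gives $\sup|f|\ll|\varphi|(\|g\|+\|f\|_2)$. Inserting this bound into (6.3), and using $\epsilon_b(w)\ll|\varphi|\theta^{|w|}$, proves the last claim. ∎

### 6.3. Proof of Theorem 4.1

By Lemma 6.1, the estimate (6.1) follows once we know that $\|f\|_2\ll_{b_0}\|g\|$ for $|a-\psi|$ small and $|b|\ge b_0$. Suppose this fails. Then there is a sequence of pairs $(\varphi,f)$ such that, with $F=f/h$ on $\Sigma$,
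$$a\to\psi,\qquad|b|\ge b_0,\qquad\|F\|_2=1,\qquad\|g\|\to0.$$
Below, $o(1)$ denotes a function whose $L^2$ norm tends to zero along the sequence.

*Step 1: almost invariance.* Replacing $a$ by $\psi$ changes $Lf$ pointwise by $O(|a-\psi|\,P|f|)$. So $F=\Lambda\tilde L_bF+o(1)$. This forces $\Lambda=1$, and hence $\mathcal S$ is critical. Moreover
$$\|U_bF-F\|_2^2=2\Re\langle F,F-\tilde L_bF\rangle\to0.$$
Thus $U_b^nF=F+o(1)$ for each $n$. Restricting to a cylinder, we find that for each fixed path $u$ in $\mathcal S$,
$$F(ux)=e^{ib(\tau_u(x))}F(x)+o(1) \tag{6.4}$$
on the set of $x\in\Sigma$ that can follow $u$.

Also $U_0|F|=|U_bF|=|F|+o(1)$. Applying $\tilde L_0$ gives $\tilde L_0|F|=|F|+o(1)$. Hence $\|\tilde L_0^j|F|-|F|\|_2\le j\|\tilde L_0|F|-|F|\|_2$ is small for each $j$, and summing over $j$ gives
$$M\ll|F|+o(1). \tag{6.5}$$

*Step 2: comparison of nearby points.* Let $c,n_0,\mathcal Q$ be as in Proposition 5.2, and fix a small $r\in(0,1)$. For each $x\in\Sigma$ take its shortest prefix $w$ with $\epsilon_b(w)\le r$. The corresponding cylinders, which we call *cells*, form a finite partition of $\Sigma$. If $r$ is small enough in terms of $b_0$ and $n_0$, then every cell satisfies
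$$|w|\ge n_0,\qquad\epsilon_b(w)\asymp r,\qquad|\Delta_p(x,y)|\le\pi/2$$
for all its points $x,y$ and all pasts $p$. Here we used Lemma 2.3(3) and (5.1).

Choose $x$ according to $m$, and then $y$ according to $m$ conditioned on the cell of $x$. Let $\mathbf m$ be the law of $(x,y)$. Both of its marginals are $m$.

Fix a past $p$, restrict to pairs starting where $p$ ends, and put $u=p_n$. Apply (6.3) to $ux,uy\in\mathtt C[uw]$, noting that $\theta^{|uw|}+\epsilon_b(uw)\ll\theta^n$. Since $h$ is Lipschitz and positive, (6.5) and (6.4) give
$$|F(ux)-F(uy)|\ll\theta^n\bigl(\|g\|+M(uy)+|F(uy)|\bigr)\ll\theta^n|F(y)|+o(1)$$
in $L^2(\mathbf m)$. The implied constant does not depend on $n$. Now use (6.4) at $x$ and at $y$, and then (5.1):
$$\bigl|e^{i\Delta_p(x,y)}F(x)-F(y)\bigr|\ll\theta^n\bigl(|F(x)|+|F(y)|\bigr)+o(1).$$
Take the limit along the sequence and then let $n\to\infty$. We conclude that
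$$e^{i\Delta_p(x,y)}F(x)=F(y)+o(1)\qquad\text{in }L^2(\mathbf m). \tag{6.6}$$

*Step 3: contradiction.* The term $F(y)$ in (6.6) does not involve $p$. Hence
$$\int\sum_{p,q}\bigl|e^{i\Delta_p(x,y)}-e^{i\Delta_q(x,y)}\bigr|^2\,|F(x)|^2\,d\mathbf m(x,y)\to0,$$
where $p,q$ run over the elements of $\mathcal Q$ that end where $x$ starts.

On the other hand, fix $x$ with cell $\mathtt C[w]$. By Proposition 5.2 and the choice of $r$, the sum over $p,q$ is $\gg r^2$ for all $y$ in a subcylinder $\mathtt C[wv]$ with $|v|=n_0$. By (6.2), $m(\mathtt C[wv])\gg m(\mathtt C[w])$. So the integral is $\gg r^2\|F\|_2^2=r^2$, a contradiction.

This proves Theorem 4.1, and with it Theorems 1.1 and 1.2. ∎

## 7. Dependence on the linear form and the proof of Theorem 1.3

By scaling, it suffices to consider forms $\psi'$ near our fixed $\psi$. By Theorem 2.2(1), $\delta_{\psi'}\to1$ as $\psi'\to\psi$, and the shortest length of a conjugacy class stays bounded below.

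Choose a basis of $\mathfrak a_\Theta^*$ consisting of admissible forms, and let $\omega_i$ be their weights from Lemma 3.2. The identity in that lemma is linear in the pair (form, weight). So $-\zeta_{\psi'}'/\zeta_{\psi'}$ is a linear combination of the functions $D_{\omega_i}(s\psi')$ with bounded coefficients. The proofs of Lemma 3.1 and Proposition 3.3 apply on the line $s\mapsto s\psi'$, with uniform constants.

We claim that there is $t_0>0$ such that, for $\psi'$ near $\psi$ and $|s-1|\le t_0$, the operator $1-L_{s\psi'}$ is invertible unless $s=\delta_{\psi'}$.

If it is not invertible, it has a nonzero kernel element $f$. On the first component $\mathcal S$ where $f$ does not vanish, $f=Lf$. By Lemma 6.1, $f|_\Sigma\ne0$, so $1$ is an eigenvalue of $L$ on $\Sigma$. By perturbation theory, if $\varphi=s\psi'$ is close to $\psi$, then $\mathcal S$ is critical and $\Lambda(\varphi)=1$. Here $\Lambda(\varphi)$ is the holomorphic continuation of the simple eigenvalue $\Lambda$.

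For real $a$ near $\psi$, the number $\Lambda(a)$ is the exponential growth rate of $\sum e^{-a(\mu_\Theta(u))}$ over paths $u$ of length $n$ in $\mathcal S$. Theorem 2.2(1) then shows that $s\mapsto\Lambda(s\psi)$ has nonzero derivative at $1$. So for $\psi'$ near $\psi$, the equation $\Lambda(s\psi')=1$ has exactly one root in a fixed disc about $1$. Since $\Gamma=BWB$, the series $\sum_{g\in W}e^{-s\psi'(\mu_\Theta(g))}$ has abscissa $\delta_{\psi'}$, so this root is $\delta_{\psi'}$. The claim follows.

Theorem 4.1 bounds the resolvent for $|\Im s|\ge t_0/2$ and $|\Re s-1|\le\eta$, with one $\eta<t_0/2$ for all $\psi'$ near $\psi$. Restrict $\psi'$ to a compact neighborhood on which $|\delta_{\psi'}-1|<\eta/2$. On the segment $\Re s=1-\eta$, $|\Im s|\le t_0/2$, the resolvent exists by the claim, and it is uniformly bounded by continuity.

Thus $\delta_{\psi'}$ is the only pole of $-\zeta'_{\psi'}/\zeta_{\psi'}$ in $\Re s\ge1-\eta$. By Theorem 2.2(3) it is simple with residue $1$. The contour shift in Section 4 therefore has uniform constants. The steps after it use only the resulting formula for $N$ and the lower bound on the shortest length, so they are uniform too. A partition of unity turns the locally uniform constants into continuous ones. ∎
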